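\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\newcommand{\RR}{\mathbf{R}}\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}\newcommand{\KK}{\mathbf{K}}
\newcommand{\QQ}{\mathbf{Q}}\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\G}{\Gamma}\newcommand{\g}{\gamma}
\newcommand{\moins}{\smallsetminus}
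\renewcommand{\Re}{\operatorname{Re}}

\title[Nonempty domains of discontinuity]{Anosov representations: Nonempty domains of discontinuity for all parabolic types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anosov representations, domains of discontinuity, flag manifolds, balanced ideals, lattices in rank one Lie groups}

\begin{document}

\begin{abstract}
Guichard and Wienhard attached to every Anosov representation into a semisimple Lie group $G=KAN$ a cocompact domain of discontinuity in $G/AN$, which may be empty. We determine all pairs $(G,P)$ such that every $P$-Anosov representation has a nonempty cocompact domain of discontinuity. For these pairs the domain can be chosen dense, and it descends to the full flag manifold. The other pairs form an explicit list. For each of them the failure is confined to groups whose boundary has one specific dimension, and a lattice in a rank one subgroup of $G$ has no domain of discontinuity at all. We also give an exact criterion for the emptiness of each domain of Kapovich, Leeb and Porti.
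\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A convex cocompact subgroup of a rank one Lie group acts properly discontinuously and cocompactly on the complement of its limit set. This complement is dense, unless the subgroup is a uniform lattice. In higher rank the role of convex cocompact subgroups is played by Anosov representations \cite{La,GW}. Guichard and Wienhard extended the first statement to them: if $\G$ is word hyperbolic and $\rho:\G\to G=KAN$ is Anosov, then $\G$ acts properly discontinuously and cocompactly on an explicit open subset of $G/AN$ \cite[Theorem~1.9]{GW}. Kapovich, Leeb and Porti \cite{KLP} later obtained such a domain $\Omega_I(\rho)$ in the full flag manifold $G/B$ for every \emph{balanced ideal} $I$ of the Weyl group. Here $B$ is a minimal parabolic subgroup.

These theorems allow the domain to be empty. In \cite{GW} nonemptiness is proved under bounds on the virtual cohomological dimension of $\G$; for general $G$ the bound is two. In \cite{KLP} it is proved without such a bound, but only for $B$-Anosov representations, when $G$ has a simple factor not of type $A_1$, $B_2$ or $G_2$, and for $\mathrm O(2,2k+1)$. In this article we solve the problem for all semisimple Lie groups and all parabolic subgroups.

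\subsection{The classification}
Let $G$ be a connected semisimple Lie group with finite center, and let $\Delta$ be its set of simple restricted roots. Throughout, $\theta\subset\Delta$ is nonempty and invariant under the opposition involution $\iota$; for Anosov representations this invariance is no restriction. We write $P_\theta$ for the corresponding parabolic subgroup, with the convention $P_\Delta=B$. (In \cite{GW} it is indexed by $\Delta\moins\theta$.) Let $G_\theta$ be the product of the simple factors of $G$ whose Dynkin diagram meets $\theta$.

\begin{defi}
The pair $(G,\theta)$ is \emph{exceptional} if $(G_\theta,\theta)$ is locally isomorphic to an entry of Table~\ref{table}. Each entry comes with a rank one subgroup $H<G$, and with the dimension $d$ of the boundary of the symmetric space of $H$.
\end{defi}

\begin{table}[ht]
\small
\begin{tabular}{l|l|c|l|c}
$G_\theta$ & $G/P_\theta$ & $\dim G/P_\theta$ & $H$ & $d$\\ \hline
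$H$ of rank one & $S^d$ & $d$ & $H$ & $d$\\
$H\times H$ & $S^d\times S^d$ & $2d$ & diagonal & $d$\\
$\SO(p,q)$, $q\geq3$ & isotropic lines & $p+q-2$ & $\SO(1,q)$ & $q-1$\\
$\SU(p,q)$ & isotropic lines & $2(p+q)-3$ & $\SU(1,q)$ & $2q-1$\\
$\Sp(p,q)$ & isotropic lines & $4(p+q)-5$ & $\Sp(1,q)$ & $4q-1$\\
$\SO(2n,\CC)$, $n\geq3$ & isotropic lines & $4n-4$ & $\SO(1,2n-1)$ & $2n-2$\\
$\SO^*(4n)$, $n\geq2$ & isotropic lines & $8n-7$ & $\SU(1,2n-1)$ & $4n-3$\\
$\SO(2,2n)$, $n\geq2$ & isotropic planes & $4n-3$ & $\SU(1,n)$ & $2n-1$\\
$\SU(2,2n)$, $n\geq1$ & isotropic planes & $8n-4$ & $\Sp(1,n)$ & $4n-1$\\
$E_{6(-14)}$ & $\theta=\{\alpha_2\}$ & $24$ & $F_{4(-20)}$ & $15$\\
$G_{2(2)}$ & $\theta=\{\text{long root}\}$ & $5$ & $\SU(1,2)$ & $3$
\end{tabular}
\medskip
\caption{The exceptional pairs. Here $2\leq p\leq q$.}\label{table}
\end{table}

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
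\item Suppose that $(G,\theta)$ is not exceptional. Then there is a $\theta$-balanced ideal $I$ such that, for every word hyperbolic group $\G$ and every $P_\theta$-Anosov representation $\rho:\G\to G$, the cocompact domain of discontinuity $\Omega_I(\rho)$ is dense in $G/B$.
\item Suppose that $(G,\theta)$ is exceptional, and let $\rho:\G\to G$ be $P_\theta$-Anosov. Then $\dim\partial_\infty\G\leq d$. The domains $\Omega_I(\rho)$, for $I$ $\theta$-balanced, are all dense if the inequality is strict, and all empty otherwise.
\item Suppose that $(G,\theta)$ is exceptional, and let $\G<H$ be a uniform lattice. Then the inclusion $\G\to G$ is $P_\theta$-Anosov, and $\G$ does not act properly discontinuously on any nonempty invariant open subset of $G/AN$.
\end{enumerate}
\end{thm}

The fibers of $G/AN\to G/B$ are compact, so cocompact domains pull back to cocompact domains. This gives the exact range in which the theorem of Guichard and Wienhard holds with a nonempty domain, whatever construction is used.

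\begin{cor}
Every $P_\theta$-Anosov representation into $G$ has a nonempty cocompact domain of discontinuity in $G/AN$ if and only if $(G,\theta)$ is not exceptional.

In particular, the noncompact simple groups for which this holds for \emph{every} Anosov representation are, up to local isomorphism:
\begin{itemize}
\item $\SL(n,\RR)$ and $\SL(n,\CC)$ for $n\neq2,4$;
\item $\SL(n,\HH)$ and $\Sp(2n,\RR)$ for $n\geq3$;
\item $\Sp(2n,\CC)$, $\SO(2n+1,\CC)$ and $\SO^*(4n+2)$ for $n\geq2$;
\item the groups of exceptional type other than $F_{4(-20)}$, $E_{6(-14)}$ and $G_{2(2)}$.
\end{itemize}
\end{cor}

\begin{remarks}\leavevmode
\begin{enumerate}
\item For $\theta=\Delta$ only the first two rows of the table occur. So the theorem includes the types $B_2$ and $G_2$ left open in \cite{KLP}.
\item For lattices in $\SO(1,q)<\SO(p,q)$ and in $\SU(1,n)<\SO(2,2n)$, the emptiness of one particular domain is noted in \cite[Remark~8.5]{GW}.
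\item Statement (3) is about lattices in $H$. We do not claim it for every representation with $\dim\partial_\infty\G=d$; see Remark~\ref{rem:last}.
\end{enumerate}
\end{remarks}

\subsection{Individual domains}
The set $\Omega_I(\rho)$ is the complement of a family of translates of a Schubert variety $X_I\subset G/B$, possibly reducible. Let $d(I)$ be the codimension of $X_I$.

\begin{thm}[Propositions~\ref{prop:dim} and~\ref{prop:list}]\label{thm:each}
Let $\rho:\G\to G$ be $P_\theta$-Anosov and let $I$ be a $\theta$-balanced ideal. Then $\dim\partial_\infty\G\leq d(I)$. The domain $\Omega_I(\rho)$ is dense if the inequality is strict, and empty otherwise.

If it is empty, then $\partial_\infty\G$ has the mod $2$ cohomology of a sphere, and $I$ comes from one simple factor of $G$, where it is one of the ideals listed in Proposition~\ref{prop:list}. The restricted root system of this factor is not of type $A_{2n}$, $E_6$, $E_7$, $E_8$ or $F_4$.
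\end{thm}

This also covers the domains of \cite{KLP} in partial flag manifolds, by pulling them back to $G/B$. We do not decide which ideals of the list give an empty domain for some representation. By \cite{KT}, that question contains the existence problem for compact quotients of real pseudo-Riemannian hyperbolic spaces.

\subsection{Strategy and related work}
If $\Omega_I(\rho)$ is empty, then $G/B$ fibers over $\partial_\infty\G$ with fiber $X_I$ (Section~\ref{sec:dim}). This forces an identity between Poincar\'e polynomials, which we solve in Section~\ref{sec:ideals}. For most pairs $(G,\theta)$ some balanced ideal violates it. The remaining nonexceptional pairs are excluded by algebraic topology (Section~\ref{sec:top}), by a volume estimate, or by a maximum principle (Section~\ref{sec:dyn}). The proof is completed in Section~\ref{sec:proof}.

The idea that an empty domain gives a packing, and then a fibration, comes from \cite{GW,KLP}. Canary and Tsouvalas \cite{CT} used fibrations of spheres to bound cohomological dimensions in $\SL(n,\RR)$, and Dumas and Sanders \cite{DS} computed the homology of such domains with Schubert cells. In type $B_2$ the packings are the closed ovoids and spreads of generalized quadrangles. Kramer \cite{Kr} studied their existence together with the triviality of normal sphere bundles, and the rank two cases of Section~\ref{sec:top} overlap with his results. Fiber homotopy triviality is also the obstruction to compact quotients in \cite{KMT}. Stronger restrictions on projective Anosov subgroups of symplectic groups are given in \cite{PT}.

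The real cases of the two propositions in Section~\ref{sec:dyn} are recent theorems of Li \cite{Li} (for $\SO(2,q)$ and $G_{2(2)}$) and of Li and Riestenberg \cite{LR} (for $\SO(3,4)$). We also need the complex cases, and give different proofs that cover both.

\section{Preliminaries}

In this section we fix notation and collect the known results that we use. We assume that $\G$ is infinite, and write $\Lambda=\partial_\infty\G$. Dimension means covering dimension.

\subsection{Flag manifolds}\label{sec:flag}
Let $W$ be the restricted Weyl group, with Bruhat order $\leq$ and longest element $w_0$. Let $W_\theta$ be the subgroup generated by the reflections $s_\alpha$ with $\alpha\in\Delta\moins\theta$. We write $W_\alpha$ and $P_\alpha$ for $W_{\{\alpha\}}$ and $P_{\{\alpha\}}$.

Put $X=G/B$ and $D=\dim X$. The dimension $|v|$ of the cell $BvB/B$ is the length of $v\in W$, where each letter $s_\alpha$ has weight $m(\alpha)=\dim\mathfrak g_\alpha+\dim\mathfrak g_{2\alpha}$. The closure relations between cells are given by the Bruhat order, and the cells form a basis of $H_*(X;\FF_2)$ \cite{DKV}. For $J\subset W$ we set $p_J(z)=\sum_{v\in J}z^{|v|}$.

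If $G$ is simple with restricted root system of type $A$, $D$, $E$ or $G_2$, then $m(\alpha)$ is a constant $m$. For types $B_n$, $C_n$ and $BC_n$ with $n\geq2$ we say that $W$ has type $B_n$. We then write $\alpha_i=e_i-e_{i+1}$ for $i<n$, with weight $m$. The root $\alpha_n$ is a positive multiple of $e_n$, with weight $m'$. The groups and the pairs $(m,m')$ are:
\begin{equation}\label{eq:groups}
\begin{array}{ll@{\qquad}ll}
\SO(n,q),\ q>n & (1,q-n) & \Sp(2n,\RR) & (1,1)\\
\SU(n,q),\ q\geq n & (2,2(q-n)+1) & \Sp(2n,\CC) & (2,2)\\
\Sp(n,q),\ q\geq n & (4,4(q-n)+3) & \SO(2n+1,\CC) & (2,2)\\
\SO^*(4n) & (4,1) & E_{6(-14)},\ n=2 & (6,9)\\
\SO^*(4n+2) & (4,5) & E_{7(-25)},\ n=3 & (8,1).
\end{array}
\end{equation}
For the classical groups in this list, $G/P_{\alpha_1}$ is the space of isotropic lines and $G/P_{\alpha_n}$ is the space of maximal isotropic subspaces.

\subsection{Anosov representations}\label{sec:anosov}
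Write Cartan decompositions as $\rho(\g)=k_\g a_\g l_\g$. The representation $\rho$ is $P_\theta$-Anosov if and only if there are $c,C>0$ with $\alpha(\log a_\g)\geq c|\g|-C$ for all $\alpha\in\theta$ and $\g\in\G$, where $|\g|$ is the word length \cite{KLP2,BPS}. It then has a continuous, equivariant and transverse \emph{Anosov map} $\xi:\Lambda\to G/P_\theta$. Moreover \cite{GGKW,BPS},
\begin{equation}\label{eq:cartan}
\g_n\to t\in\Lambda\quad\Longrightarrow\quad k_{\g_n}P_\theta\to\xi(t).
\end{equation}

\subsection{Balanced ideals}
A \emph{$\theta$-balanced ideal} is a subset $I\subset W$ which is closed downwards for the Bruhat order and satisfies $W_\theta I=I$ and $W=I\sqcup w_0I$. If $\theta'\subset\theta$, every $\theta'$-balanced ideal is $\theta$-balanced. The compact set $X_I=\bigcup_{v\in I}BvB/B$ is $P_\theta$-invariant, and its codimension is
\[d(I)=\min\{|v| : v\notin I\}\geq1.\]
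Put $X_I(gP_\theta)=gX_I$. If $x$ and $y$ are transverse, then $X_I(x)\cap X_I(y)=\emptyset$. Indeed, $BvB$ meets $w_0Bv'B$ only if $w_0v'\leq v$, and this cannot happen for $v,v'\in I$.

\begin{thm}[\cite{KLP}]\label{thm:KLP}
If $\rho$ is $P_\theta$-Anosov and $I$ is $\theta$-balanced, then $\G$ acts properly discontinuously and cocompactly on the open set
$\Omega_I(\rho)=X\moins\bigcup_{t\in\Lambda}X_I(\xi(t))$.
\end{thm}

Let $\omega_\alpha$ denote the fundamental weights. Balanced ideals always exist: take $\{v : v^{-1}\lambda>0\}$, where $\lambda$ is an $\iota$-invariant positive combination of the $\omega_\alpha$, $\alpha\in\theta$, and $>$ is a lexicographic order defining the positive roots. The domains of \cite[Section~9]{GW} are the preimages in $G/AN$ of the domains of such ideals. We will often use
\[I(\alpha,\beta)=\{v\in W : \langle\omega_\alpha,v\omega_\beta\rangle>0\}.\]
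This ideal is right $W_\beta$-invariant. It is $\alpha$-balanced if $\iota\alpha=\alpha$ and the scalar product never vanishes.

\section{The dimension criterion}\label{sec:dim}

Here we show that the emptiness of $\Omega_I(\rho)$ depends only on $\dim\Lambda$, and we derive a combinatorial consequence.

\begin{defi}
A balanced ideal $I$ is \emph{extremal} if it has a greatest element and $p_W(z)=(1+z^{d(I)})\,p_I(z)$.
\end{defi}

\begin{prop}\label{prop:dim}
Let $\rho$ be $P_\theta$-Anosov, let $I$ be $\theta$-balanced, and put $d=d(I)$. Then $\dim\Lambda\leq d$. If $\dim\Lambda<d$, then $\Omega_I(\rho)$ is dense. If $\dim\Lambda=d$, then:
\begin{enumerate}
\item $\Omega_I(\rho)$ is empty, and $X$ is a locally trivial bundle over $\Lambda$ with fibers $X_I(\xi(t))$;
\item $I$ is extremal;
\item $\Lambda$ is a Euclidean neighborhood retract, with the cohomology of $S^d$ over $\FF_2$ and over $\QQ$.
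\end{enumerate}
\end{prop}

\begin{proof}
The sets $X_I(\xi(t))$ are pairwise disjoint. Their union is therefore homeomorphic to the pull back by $\xi$ of the bundle $G\times_{P_\theta}X_I$. If $\dim\Lambda<d$, this union has dimension less than $D$, so it has empty interior.

Assume now that $\dim\Lambda\geq d$. Choose $w\in I$ with $|w|=D-d$, and let $J=\{v: v\leq w\}\subset I$. Since $w$ is the longest element of $W_\theta w$, the Schubert variety $X_J$ is $P_\theta$-invariant. So $\mathcal K=\bigcup_tX_J(\xi(t))$ is a bundle over $\Lambda$ whose fiber is a polyhedron of dimension $D-d$. Multiplying a compact metric space by an interval raises its dimension by one. Hence $\dim\mathcal K=\dim\Lambda+D-d$, which gives $\dim\Lambda=d$ and $\dim\mathcal K=D$.

A $D$-dimensional subset of a $D$-manifold has nonempty interior. Thus the cohomological dimension of $\mathcal K$ over $\FF_2$ is $D$, and that of $\Lambda$ is $d$. The cohomological dimension of the boundary of a hyperbolic group over a field is the top degree in which its \v Cech cohomology is nonzero \cite{BM,Dr}. So $\check H^d(\Lambda;\FF_2)\neq0$.

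The restriction $H^*(X;\FF_2)\to H^*(X_J;\FF_2)$ is onto. By the Leray--Hirsch theorem,
\begin{equation}\label{eq:LH}
\check H^*(\mathcal K;\FF_2)\cong\check H^*(\Lambda;\FF_2)\otimes H^*(X_J;\FF_2).
\end{equation}
In particular $\check H^D(\mathcal K;\FF_2)\neq0$. This is impossible for a proper closed subset of the connected manifold $X$, so $\mathcal K=X$. Since the $X_I(\xi(t))$ are disjoint, it follows that $I=J$. This proves (1).

As $I$ contains half of the elements of $W$, \eqref{eq:LH} shows that $\check H^*(\Lambda;\FF_2)$ has total dimension two. Its Poincar\'e polynomial is therefore $1+z^d$, and (2) follows. Finally, for small open sets $U\subset\Lambda$, the product $U\times\RR^{D-d}$ is homeomorphic to an open subset of $X$. So $\Lambda$ is a compact Euclidean neighborhood retract, and its integral cohomology is finitely generated. The rational statement now follows from the one over $\FF_2$.
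\end{proof}

\section{Extremal ideals}\label{sec:ideals}

This section is combinatorial. We first reduce to a simple factor and a pair of simple roots, and then go through the types of Weyl groups.

\subsection{Reduction to two simple roots}

\begin{lem}\label{lem:tworoots}
Let $I$ be a $\theta$-balanced ideal with a greatest element. There are unique $\alpha,\beta\in\Delta$ with $W_\alpha I=I=IW_\beta$. They belong to the same simple factor, and $\iota\alpha=\alpha\in\theta$.
\end{lem}

\begin{proof}
Let $w$ be the greatest element and $u=w_0w$. Then $W\moins I=\{v: v\geq u\}$ and $u\not\leq w$. By Deodhar's criterion \cite[Section~2.6]{BB}, two elements are ordered as soon as their images in all quotients $W/W_\beta$ are. So $uW_\beta\not\leq wW_\beta$ for some $\beta$. It follows that $I=\{v: vW_\beta\leq wW_\beta\}$, which is right $W_\beta$-invariant. The same argument on the other side gives $\alpha$.

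Since $I$ is not $W$-invariant, $s_\alpha$ is the only simple reflection that does not preserve $I$ on the left. Hence $\alpha$ is unique and lies in $\theta$; likewise $\beta$ is unique. The complement $w_0I$ is preserved by $w_0W_\alpha w_0=W_{\iota\alpha}$, so $\iota\alpha=\alpha$. An irreducible factor of $W$ is normal, so it preserves $I$ on the left if and only if it does on the right. Thus $\alpha$ and $\beta$ lie in the same factor.
\end{proof}

So $I$ is the product of a balanced ideal of one irreducible factor of $W$ with the other factors. It is extremal if and only if that ideal is.

\subsection{The list}

\begin{prop}\label{prop:list}
Let $G$ be simple. Every extremal ideal is one of the following.
\begin{enumerate}
\item Rank one: $I=\{e\}$, with $d(I)=D$.
\item Type $A_{2n-1}$: $I(\alpha_n,\alpha_1)$ or $I(\alpha_n,\alpha_{2n-1})$, with $d(I)=nm$.
\item Type $D_n$: $I(\alpha_1,\alpha_n)$, or $I(\alpha_n,\alpha_1)$ with $n$ even, up to a diagram automorphism. Here $d(I)=(n-1)m$.
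\item Type $B_n$: $I(\alpha_1,\alpha_n)$ or $I(\alpha_n,\alpha_1)$, or $I(\alpha_3,\alpha_3)$ if $n=3$ and $m=m'$. Here $d(I)=m'+(n-1)m$.
\item Type $G_2$: $\{v: v\leq w\}$ with $w$ of length three, and $d(I)=3m$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that the rank is at least two, and keep the notation $w,u,\alpha,\beta$ of Lemma~\ref{lem:tworoots}.

\smallskip\noindent\emph{Types $A$, $D$, $E$.}
The polynomial $p_I$ is palindromic, and so is $p_I/p_{W_\beta}$. By the Carrell--Peterson criterion \cite{Ca}, the complex Schubert variety indexed by $wW_\beta$ is rationally smooth. In simply laced types, a rationally smooth Schubert variety in the quotient by a maximal parabolic subgroup is the flag variety of a subdiagram \cite[Section~3]{RS}. Since $W_\beta$ has index greater than two, $I\neq W_\beta$. Hence $I=\langle s_\delta:\delta\in S\rangle\,W_\beta$ for a connected subset $S\subsetneq\Delta$ containing $\beta$.

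Let $\delta_1\notin S$ be a neighbor of $S$, and let $\delta_1,\dots,\delta_k=\beta$ be the path to $\beta$ in the Dynkin diagram. The element $s_{\delta_1}\cdots s_{\delta_k}$ is minimal in its coset modulo $W_\beta$ and involves $s_{\delta_1}$, so it is not in $I$. But $s_{\delta_2}\cdots s_{\delta_k}$ is in $I$. Therefore $\delta_1=\alpha$, the set $S$ is the component of $\beta$ in $\Delta\moins\{\alpha\}$, and $d(I)\leq km$.

On the other hand, $d(I)/m$ is the number of positive roots whose support contains $\beta$ and is not contained in $S$. Starting from $\delta_1+\dots+\delta_k$ and adding simple roots until we reach the highest root, we find $h-k$ such roots, where $h$ is the Coxeter number. Thus $h\leq2k$.

For $E_6,E_7,E_8$ we have $h=12,18,30$ and $k\leq5,6,7$, which is impossible. For $D_n$ we have $h=2n-2$, so the path has the maximal possible number $n-1$ of nodes. In type $A$, the condition $\iota\alpha=\alpha$ forces the type to be $A_{2n-1}$ with $\alpha=\alpha_n$. Then $h=2n$, so $\beta$ is an end node. This gives (2) and (3).

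\smallskip\noindent\emph{Type $F_4$.}
Consider the products of two reflections in orthogonal roots, one long and one short. They form a single conjugacy class: $W$ is transitive on long roots, and the roots orthogonal to a long root form a system $C_3$. This class is stable under $\sigma\mapsto-\sigma$, because $-s_{e_1-e_2}s_{e_3}=s_{e_1+e_2}s_{e_4}$. The Dynkin diagram shows that it meets $W_\alpha$ and $W_\beta$, say in $\sigma$ and $\sigma'$. Choose $v$ with $v\sigma'v^{-1}=-\sigma$. Then $\sigma v\sigma'=w_0v$, so $v\in I$ if and only if $w_0v\in I$. This is a contradiction.

\smallskip\noindent\emph{Type $G_2$.}
A balanced ideal consists of the elements of length at most two and of one element of length three.

\smallskip\noindent\emph{Type $B_n$.}
View $W$ as the group of signed permutations. For $1\leq j,k\leq n$, let $a_{jk}(v)$ be the number of $i\leq k$ with $v e_i\in\{e_1,\dots,e_j\}$, and put $b_{jk}(v)=a_{jk}(-v)$. Then $v\leq v'$ if and only if $a_{jk}(v)\geq a_{jk}(v')$ and $b_{jk}(v)\leq b_{jk}(v')$ for all $j,k$ \cite[Section~8.1]{BB}. One of these inequalities fails for the pair $(u,w)$, so $I$ is defined by a single inequality. As $w_0=-1$ exchanges $I$ and its complement, there are $j,k,r$ with
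\[I=\{a_{jk}\geq r\}=\{b_{jk}<r\}.\]
In particular $a_{jk}(v)\neq b_{jk}(v)$ for all $v$. If $j,k<n$, then $a_{jk}+b_{jk}$ takes an even value, and changing signs produces an equality. So $j=n$ or $k=n$. Then $a_{jk}+b_{jk}=\min(j,k)$, which must equal $2r-1$, and $I=I(\alpha_j,\alpha_k)$. Inversion exchanges $j$ and $k$ and preserves $p_I$, so we may assume $k=n$ and $j=2r-1$.

The coset $vW_{\alpha_n}$ is determined by $T=\{i: -e_i\in v\{e_1,\dots,e_n\}\}$. Its shortest element has weight $c(T)=\sum_{i\in T}(m'+(n-i)m)$. After cancelling common factors, extremality reads
\[\sum_{\#T\geq r}z^{c(T)}=z^{d(I)}\sum_{\#T<r}z^{c(T)},\qquad T\subset\{1,\dots,2r-1\}.\]
For $r=1$ this holds, with $d(I)=m'+(n-1)m$. Let $r\geq2$. The two lowest exponents differ by $m$ on the left and by $m'+(n-2r+1)m$ on the right. Hence $n=2r-1$ and $m'=m$, and the weights are $m,2m,\dots,nm$. If $r\geq3$, the coefficient of $z^{d(I)+2m}$ is two on the left and one on the right. So $r=2$, $n=3$ and $d(I)=3m$.
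\end{proof}

This completes the proof of Theorem~\ref{thm:each}.

\subsection{When all balanced ideals are extremal}

\begin{lem}\label{lem:candidates}
Let $G$ be simple of rank at least two, and let $\alpha=\iota\alpha$. If every $\alpha$-balanced ideal is extremal, then up to a diagram automorphism one of the following holds:
\begin{enumerate}
\item $W$ has type $D_n$, $n\geq3$ (where $D_3=A_3$), and $\alpha=\alpha_1$;
\item $W$ has type $B_n$, and $\alpha=\alpha_1$;
\item $W$ has type $B_2$ or $G_2$;
\item $G$ is locally $\Sp(6,\RR)$, $\Sp(6,\CC)$, $\SO(3,4)$ or $\SO(7,\CC)$, and $\alpha=\alpha_3$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:list}, the only cases not covered by (1)--(3) have $\alpha=\alpha_n$, in type $A_{2n-1}$ with $n\geq3$, in type $D_n$ with $n\geq6$ even, or in type $B_n$ with $n\geq3$. In these cases $\langle\omega_{\alpha_n},v\omega_{\alpha_3}\rangle$ is a positive multiple of $\pm1\pm1\pm1$. So $I(\alpha_n,\alpha_3)$ is $\alpha$-balanced. It is in the list only for $B_3$ with $m=m'$, which by \eqref{eq:groups} is case (4).
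\end{proof}

\begin{lem}\label{lem:flip}
Let $G$ be semisimple, and suppose that every $\theta$-balanced ideal has a greatest element. Then there are at most two such ideals. If there are two, $I$ and $I'$, then $I\moins I'$ is a single coset of $W_\theta$.
\end{lem}

\begin{proof}
We work in the poset $W_\theta\backslash W$, on which $w_0$ reverses the order. Let $C$ be the greatest element of a balanced ideal $I$. Every balanced ideal contains $C$ or $w_0C$, and one that contains $C$ equals $I$. If $C<w_0C$, then $I$ is therefore the only one. Otherwise $I'=(I\moins\{C\})\cup\{w_0C\}$ is a balanced ideal. The element $w_0C$ is maximal in $I'$, so it is the greatest element. Hence a balanced ideal that contains $w_0C$ equals $I'$.
\end{proof}

\section{Topological obstructions}\label{sec:top}

In this section and the next, $G$ is simple and is specified up to local isomorphism. We write $\varepsilon=\dim_\RR\KK$.

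\begin{defi}
A simple root $\alpha=\iota\alpha$ is \emph{filling} for $\rho:\G\to G$ if $\rho$ is $P_\alpha$-Anosov and $\Omega_I(\rho)=\emptyset$ for every $\alpha$-balanced ideal $I$.
\end{defi}

\begin{prop}\label{prop:top}
The following roots are never filling:
\begin{enumerate}
\item $\alpha_1$ for $\Sp(2n,\KK)$, $n\geq2$, and $\alpha_3$ for $\Sp(6,\KK)$, where $\KK=\RR,\CC$;
\item $\alpha_2$ for $\SO(2,q)$ and $\SU(2,q)$ with $q\geq3$ odd, for $\Sp(2,q)$ with $q\geq2$, and for $\SO^*(10)$; and the middle root for $\SL(4,\HH)$;
\item $\alpha_1$ for $E_{6(-14)}$ and $E_{7(-25)}$;
\item $\alpha_1$ for $\SO(2n+1,\CC)$, $n\geq2$, and both roots for $G_2(\CC)$;
\item $\alpha_1$ for $\SO^*(4n+2)$, $n\geq2$.
\end{enumerate}
\end{prop}

Suppose that $\alpha$ is filling. Take an $\alpha$-balanced ideal $I$ from Proposition~\ref{prop:list}; in type $B_n$ take $I(\alpha_1,\alpha_n)$ or $I(\alpha_n,\alpha_1)$. Let $\beta$ be as in Lemma~\ref{lem:tworoots}. Put $Y=G/P_\beta$, and let $Z\subset Y$ be the image of $X_I$. By Proposition~\ref{prop:dim} there is a locally trivial bundle
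\[\pi:Y\longrightarrow\Lambda\]
whose fibers are translates of $Z$. We may assume that $Z$ itself is a fiber. In the classical cases, $E$ will denote the tautological bundle of maximal isotropic subspaces, and $L$ the tautological line bundle of a projective space.

\subsection{The normal bundle of a fiber}

\begin{lem}\label{lem:normal}
Suppose that $Z$ is smooth, with normal bundle $\nu$. Then the sphere bundle of $\nu$ is stably fiber homotopically trivial. The Stiefel--Whitney classes and the rational Pontryagin classes of $\nu$ vanish in positive degrees.
\end{lem}

\begin{proof}
Let $k=\dim Z$, and choose a neighborhood $U$ of the point $\pi(Z)$ with $\pi^{-1}(U)\cong U\times Z$. Then $U\times\RR^k$ is homeomorphic to an open subset $O$ of $Y$. This gives a homeomorphism of smooth manifolds $\pi^{-1}(U)\times\RR^k\cong O\times Z$, which identifies $Z\times\{0\}$ with $\{\mathrm{pt}\}\times Z$. Restrict the tangent microbundles \cite{Mi} to $Z$. We find that $\nu\oplus TZ$ and $TZ$ are stably isomorphic as topological microbundles, so $\nu$ is stably trivial as a microbundle. The stable spherical fibration, the Stiefel--Whitney classes and the rational Pontryagin classes depend only on the stable microbundle. For the last of these, this is Novikov's theorem in the form given in \cite{KS}.
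\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}(1)--(3)]
(1) For $\alpha_1$, the fiber $Z$ is the space of Lagrangians containing a line $\ell$. Since $TY=\mathrm{Sym}^2E^*$ and $TZ=\mathrm{Sym}^2(E/\ell)^*$, we have $\nu\cong(E/\ell)^*\oplus\KK$. The Lagrangians containing a fixed isotropic $(n-1)$-space through $\ell$ form a projective line in $Z$. On it $\nu$ is stably $L^*$, so $w_\varepsilon(\nu)\neq0$. For $\alpha_3$ we have $Z=\PP^2(\KK)\subset\PP^5(\KK)$ and $\nu=3L^*$. Again $w_\varepsilon(\nu)\neq0$.

(2) For $\SO(2,q)$, $\SU(2,q)$ and $\Sp(2,q)$, the fiber $Z$ is a projective line in the null cone $Y\subset\PP(\KK^{q+2})$. This cone is a two-sided real hypersurface, so $\nu\oplus\RR\cong qL^*$. If $q$ is odd, then $w_\varepsilon(\nu)\neq0$. If $\KK=\HH$, then $p_1(\nu)\neq0$ for all $q$, because $p_1(L^*)$ is twice a generator of $H^4(S^4;\mathbf Z)$. For $\SL(4,\HH)$ we have $Z=\PP^1(\HH)\subset\PP^3(\HH)$ and $\nu=2L^*$, so $p_1(\nu)\neq0$. For $\SO^*(10)$ the null cone has codimension three in $\PP^4(\HH)$. Thus $\nu\oplus\nu'\cong3L^*$ for a rank three bundle $\nu'$ on $S^4$, and $w_4(\nu)\neq0$.

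(3) Let $\Sigma$ be the bundle on $S^9=\Spin(10)/\Spin(9)$ associated with the spin representation $\RR^{16}$. It generates $\widetilde{KO}(S^9)=\pi_8(\SO)=\mathbf Z/2$ \cite[Sections~11 and~14]{ABS}. The $J$-homomorphism is injective on this group \cite[Theorem~1.1]{Ad}. So the sphere bundle of $\Sigma$ is not stably fiber homotopically trivial. It suffices to find a sphere $S^9\subset Z$ on which $\nu$ is stably isomorphic to $\Sigma$.

In both cases $Z$ is an orbit of the Levi subgroup of $P_{\alpha_1}$. At the base point, $\nu$ is the sum of the root spaces of $-e_1$, $-2e_1$ and $-e_1-e_j$, $j>1$.

For $E_{7(-25)}$, the semisimple part of the Levi subgroup is locally $\Spin(2,10)$, and $Z=(S^1\times S^9)/\pm1$. The root spaces of $-e_1\pm e_j$ form a half-spin representation $\RR^{32}$. Its restriction to $\Spin(9)$ is twice the spin representation. Hence $\nu\cong\Sigma\oplus\RR$ on the $\Spin(10)$-orbit $S^9$.

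For $E_{6(-14)}$, the semisimple part is locally $\SU(1,5)$, and $Z=S^9=\SU(5)/\SU(4)$. The root spaces of $-e_1$ and $-e_1\pm e_2$ form a real form of $\bigwedge^3\CC^6$. Hence $\nu$ is associated with the $\SU(4)$-module $\CC^4\oplus\RR\oplus\RR^6$. A half-spin representation of $\Spin(10)$ restricts to $\SU(4)=\SU(5)\cap\Spin(9)$ as $\bigwedge^*\CC^4$. So $\Sigma$ is associated with $\CC^4\oplus\RR^2\oplus\RR^6$, and $\nu\oplus\RR\cong\Sigma$.
\end{proof}

\subsection{The cohomology of the total space}

\begin{proof}[Proof of Proposition~\ref{prop:top}(4) and (5)]
When $\alpha=\alpha_1$ and $G$ is classical, the Anosov map defines a line bundle $\ell$ on $\Lambda$, and $\pi^*\ell$ is a subbundle of $E$.

(4) For $\SO(2n+1,\CC)$, the space $\Lambda$ is a rational cohomology sphere of dimension $2n\geq4$. So $c_1(\ell)$, and with it $c_n(E)$, vanishes rationally. A generic linear form defines a section of $E^*$. Its zero set consists of the isotropic $n$-spaces of a nondegenerate hyperplane, and this is a nonempty complex submanifold of codimension $n$ in the projective variety $Y$. Thus $c_n(E)\neq0$ rationally, a contradiction.

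For $G_2(\CC)$ we have $\beta=\alpha$, and the fiber over $t$ contains $\xi(t)$. So $\pi\circ\xi=\mathrm{id}$, and $\xi^*$ is onto in cohomology. The variety $Y$ has the Betti numbers of $\PP^5(\CC)$, so $H^*(Y;\QQ)$ is generated in degree two. This contradicts the fact that $\Lambda$ has the rational cohomology of $S^6$.

(5) We use coefficients in $\FF_2$. We have $Y=\SU(2n+1)/\Sp(n)$, and the unit sphere bundle of $E$ is $S(E)=\SU(2n+1)/\Sp(n-1)$. The cohomology of $\SU(2n+1)$ is an exterior algebra on classes $x_{2i-1}$, $2\leq i\leq2n+1$, with $Sq^1=0$ and $Sq^2x_{2i-1}=(i-1)x_{2i+1}$. The cohomology of $\SU(2n+1)/\Sp(k)$ injects into it, as the subalgebra generated by the $x_{2i-1}$ with $i$ odd or $i>2k$ \cite{Bo}. Consequently $Sq^1$ and $Sq^2$ vanish on $H^*(Y)$, while the nonzero class $x_{4n+1}\in H^*(Y)$ becomes $Sq^2x_{4n-1}$ in $H^*(S(E))$.

The space $\Lambda$ has the cohomology of $S^d$ with $d=4n+1\geq9$. So the $3$-sphere bundle $S(\ell)$ has cohomology only in degrees $0$, $3$, $d$ and $d+3$. Its class $y$ of degree three is nonzero on the fibers, and $Sq^1y=Sq^2y=0$. Let $\widetilde Y=S(\pi^*\ell)$. Then $H^*(\widetilde Y)=H^*(Y)\oplus yH^*(Y)$, so $Sq^2$ vanishes on $H^*(\widetilde Y)$ and $x_{4n+1}$ is nonzero there. But $\widetilde Y\to Y$ factors through $S(E)$, so $x_{4n+1}$ lies in the image of $Sq^2$. This is a contradiction.
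\end{proof}

\section{Dynamical obstructions}\label{sec:dyn}

The arguments of Section~\ref{sec:top} use only the fibration. For the remaining cases we use the action of $\G$. Here $\KK=\RR$ or $\CC$.

\subsection{A volume estimate}
We compare two fibrations over $\Lambda$ by counting shadows, in the manner of Sullivan \cite{Su}.

\begin{prop}\label{prop:vol}
The root $\alpha_3$ is never filling for $\SO(3,4)$ or $\SO(7,\CC)$. The short root is never filling for $G_{2(2)}$.
\end{prop}

\begin{proof}
The smallest positive weight of the $7$-dimensional representation of $G_{2(2)}$ is the short simple root. So a representation which is Anosov for that root is $P_{\alpha_3}$-Anosov in $\SO(3,4)$. By Propositions~\ref{prop:dim} and~\ref{prop:list}, it therefore suffices to exclude a $P_{\alpha_3}$-Anosov representation $\rho$ into $G=\SO_0(3,4)$ or $\SO(7,\CC)$ with $\dim\Lambda=3\varepsilon$.

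Let $V=\KK^8$ have coordinates $x_{\pm1},\dots,x_{\pm4}$ and quadratic form $\sum_{i=1}^4x_ix_{-i}$. Let $G$ act in the standard way on $V_0=\{x_4=x_{-4}\}$, and trivially on $V_0^\perp$. Denote by $Q_0\subset Q$ the projective quadrics of $V_0$ and $V$. We choose $K$ to preserve the standard norm, and we give both quadrics $K$-invariant smooth volumes. In $\rho(\g)=k_\g a_\g l_\g$, the element $a_\g$ multiplies $x_{\pm i}$ by $e^{\pm\mu_i}$, where $\mu_1\geq\mu_2\geq\mu_3\geq\mu_4=0$. Moreover $\mu_3\to\infty$ as $|\g|\to\infty$. Put
\[j(\g)=e^{-\varepsilon(\mu_1+\mu_2+\mu_3)}.\]

Let $E^+$ and $E^-$ be the coordinate subspaces with positive and with negative indices. They lie in the same family of isotropic $4$-spaces. Each $3$-space $\xi(t)$ is contained in a unique member $E(t)$ of this family. By Section~\ref{sec:anosov}, $\rho$ is $P_{\alpha_4}$-Anosov in $\SO(V)$, with Anosov map $t\mapsto E(t)$. The ideal $I(\alpha_4,\alpha_1)$ of $D_4$ has codimension $3\varepsilon$. So Proposition~\ref{prop:dim} gives a continuous equivariant map $\pi:Q\to\Lambda$ with fibers $\PP(E(t))$. By \eqref{eq:cartan},
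\begin{equation}\label{eq:rep}
\g_n^{-1}\to t\quad\Longrightarrow\quad l_{\g_n}^{-1}E^-\to E(t).
\end{equation}

\smallskip\noindent\emph{Packing $Q$.}
Let $C=\{[u+z]\in Q: u\in E^+,\ z\in E^-,\ \|z\|\leq\|u\|\}$. The Gromov products $(\g^{-1}|s)_e$, for $\g\in\G$ and $s\in\pi(l_\g^{-1}C)$, are bounded. Otherwise there are sequences $\g_n^{-1}$ and $s_n$ with the same limit $t$, and \eqref{eq:rep} gives a point of $C\cap\PP(E^-)$, which is empty.

Consequently, if $q\in k_\g a_\g C=\rho(\g)l_\g^{-1}C$, then $\g$ is within bounded distance of a geodesic ray from $e$ to $\pi(q)$. So the sets $k_\g a_\g C$ with $|\g|=R$ have multiplicity bounded independently of $R$. The set $a_\g C$ contains all points of $Q$ with $x_4=1$, $|x_i|\leq1$ and $|x_{-i}|\leq e^{-\mu_i}/4$ for $i=1,2,3$. Its volume is thus at least a constant times $j(\g)$. Hence
\begin{equation}\label{eq:pack}
\sup_R\sum_{|\g|=R}j(\g)<\infty.
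\end{equation}

\smallskip\noindent\emph{Covering $Q_0$.}
Given $q\in Q_0$, choose $\g$ of length $R$ on a geodesic ray from $e$ to $\pi(q)$. For all large $R$, the points $l_\g\rho(\g)^{-1}q$ obtained in this way lie in a fixed compact set $C_0\subset Q_0\moins\PP(E^-)$. Otherwise \eqref{eq:rep} gives sequences such that $\g_n^{-1}$ and $\g_n^{-1}\pi(q_n)$ have the same limit, although a geodesic between them passes through $e$. So the sets $k_\g a_\g C_0$ with $|\g|=R$ cover $Q_0$.

The Jacobian of $a=a_\g$ on $Q_0$ at $[v]$ is $(\|v\|/\|av\|)^{5\varepsilon}$. Put $u=(x_1,x_2,x_3)$. The map $[v]\mapsto[u]$ is a submersion from $Q_0\moins\PP(E^-)$ to $\PP^2(\KK)$. We have $\|av\|\geq\|au\|\geq e^{\mu_3}\|u\|$, and $\|v\|/\|u\|$ is bounded on $C_0$. So, for a constant $c$ independent of $\g$,
\[\vol(aC_0)\leq c\,e^{-2\varepsilon\mu_3}\int_{\PP^2(\KK)}\Big(\frac{\|u\|}{\|au\|}\Big)^{3\varepsilon}
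=c\,e^{-2\varepsilon\mu_3}\,j(\g)\,\vol(\PP^2(\KK)).\]
The equality holds because the integrand is $j(\g)$ times the Jacobian of $a$ on $\PP^2(\KK)$. Sum over $|\g|=R$, use \eqref{eq:pack}, and let $R\to\infty$. We obtain $\vol(Q_0)=0$, a contradiction.
\end{proof}

\subsection{A maximum principle}

\begin{prop}\label{prop:max}
Let $G$ be $\SO(2,q)$ with $q\geq3$, or $\SU(2,q)$ with $q\geq2$. The two simple roots are not both filling for the same representation.
\end{prop}

Suppose that both are filling for $\rho$. Let $h$ be the form on $V=\KK^{2,q}$, linear in the second variable. Let $\xi^1(t)\subset\xi^2(t)$ be the Anosov maps to isotropic lines and planes. Then:
\begin{enumerate}
\item[(a)] every isotropic plane contains some line $\xi^1(t)$;
\item[(b)] every isotropic line lies in exactly one plane $\xi^2(t)$.
\end{enumerate}
Write $V$ as the orthogonal sum of a positive plane $V^+$ and a negative subspace $V^-$, and fix a unit vector $e\in V^+$. Every isotropic plane contains exactly one vector $e+z$ with $z$ in the unit sphere of $V^-$. By (b), $\Lambda$ is therefore homeomorphic to $S^{\varepsilon q-1}$.

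Let $g_\g$ be an isometry of $h$ that represents $\rho(\g)$ projectively. We use the following consequence of \eqref{eq:cartan}:
\begin{enumerate}
\item[(c)] if $\g_n\to y$ and $\g_n^{-1}\to t$, then for $k=1,2$ the maps $g_{\g_n}$ converge to the constant $\xi^k(y)$, locally uniformly on the $k$-dimensional subspaces transverse to $\xi^k(t)^\perp$.
\end{enumerate}

For $v,v_0\in V$, put $f_{v,v_0}(s)=h(v,x)/h(v_0,x)$, where $x$ spans $\xi^1(s)$, whenever the denominator is nonzero. Call $(t,v,v_0)$ a \emph{supporting triple} if $v\neq0$, the function $f_{v,v_0}$ is defined and vanishes at $t$, and $\Re f_{v,v_0}\leq0$ near $t$.

\begin{lem}\label{lem:support}
If $(t,v,v_0)$ is a supporting triple, then $v\in\xi^1(t)$, and some hyperplane of $V$ contains none of the lines $\xi^1(s)$.
\end{lem}

\begin{proof}
Let $\g_n^{-1}$ tend to $t$ along a geodesic ray. After extraction, $\g_n\to y$ and $\g_nt\to x$, with $x\neq y$. Put $g_n=g_{\g_n}$. We may assume that $g_nv/\|g_nv\|\to v'$ and $g_nv_0/\|g_nv_0\|\to v_0'$. Then $v'\perp\xi^1(x)$, and by (c) the vector $v_0'$ spans $\xi^1(y)$. For $s\neq y$ we have $\g_n^{-1}s\to t$, and $f_{g_nv,g_nv_0}(s)=f_{v,v_0}(\g_n^{-1}s)$. Rescaling by positive numbers and passing to the limit, we get $\Re f_{v',v_0'}\leq0$ on $\Lambda\moins\{y\}$. In particular,
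\begin{equation}\label{eq:miss}
\xi^1(s)\not\subset(v'-v_0')^\perp\quad\text{for all } s\neq y.
\end{equation}

Suppose that $v\notin\xi^1(t)$. Then $v'\perp\xi^1(y)$, since otherwise (c), applied to $\g_n^{-1}$, would give $[v]=g_n^{-1}[g_nv]\to\xi^1(t)$. Next, there is an isotropic plane $\Pi$ that contains $\xi^1(x)$ and is orthogonal to $v'$. If $v\perp\xi^2(t)$, take $\Pi=\xi^2(x)$. If not, $v$ lies in a plane transverse to $\xi^2(t)^\perp$, so $v'\in\xi^2(y)$ by (c). Then $v'$ is isotropic, and we take $\Pi=\xi^1(x)+\KK v'$.

The vector $v'$ is a nonzero element of the nondegenerate space $(\xi^1(x)+\xi^1(y))^\perp$. For each $z$ in this space there is a unipotent isometry that acts on $\xi^1(y)^\perp$ by $a\mapsto a+h(z,a)v_0'$. So there is an isometry $g$ with $gv_0'=v_0'$ and $gv'=v'-v_0'$. The plane $g\Pi$ is isotropic, is orthogonal to $v'-v_0'$, and does not contain $\xi^1(y)$. By (a), this contradicts \eqref{eq:miss}.

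Thus $v\in\xi^1(t)$, and $v'$ spans $\xi^1(x)$. By transversality, \eqref{eq:miss} then holds for $s=y$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
We first find a supporting triple. For $x\in\Lambda$, let $\hat x$ be a vector spanning $\xi^1(x)$.

Let $\KK=\RR$, and fix $y\neq z$. The function $f_{\hat y,\hat z}$ has no zero on the connected set $\Lambda\moins\{y,z\}$. So one of $(y,\pm\hat y,\hat z)$ is a supporting triple.

Let $\KK=\CC$. The argument of $h(\hat x,\hat y)h(\hat y,\hat z)h(\hat z,\hat x)$ is a $\G$-invariant circle-valued function on the space of distinct triples in $\Lambda$. This space is simply connected, since $\Lambda$ is a sphere of dimension at least three. So the function has a continuous real lift $\Theta$. Each $\g\in\G$ changes $\Theta$ by a constant, and this constant is zero because $\Theta(x,y,z)+\Theta(y,x,z)$ is constant. As $\G$ acts cocompactly on distinct triples, $\Theta$ attains its maximum at some $(x,y,z)$. Up to a constant, $\Theta(\cdot,y,z)$ is an argument of $f=f_{\hat z,\hat y}$. Hence $-i\,(f/f(x)-1)$ vanishes at $x$ and has nonpositive real part nearby. This function equals $f_{v,\hat y}$ for some $v\neq0$, so $(x,v,\hat y)$ is a supporting triple.

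By Lemma~\ref{lem:support}, there is now a vector $v_0$ that is orthogonal to no line $\xi^1(s)$. Choose a plane through $v_0$ that contains none of these lines. If $v_0$ is not isotropic, take a definite plane; otherwise take any plane through $v_0$ in $v_0^\perp$. Let $v_0,v_1$ be a basis of this plane. The function $\Re f_{v_1,v_0}$ attains its maximum on $\Lambda$ at some $t$. For a suitable scalar $c$, the triple $(t,v_1-cv_0,v_0)$ is then supporting. Lemma~\ref{lem:support} gives $v_1-cv_0\in\xi^1(t)$, contrary to the choice of the plane.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

We return to a semisimple group $G$ and prove Theorem~\ref{thm:main}.

\subsection{Nonexceptional pairs}

\begin{prop}\label{prop:all}
Let $\rho$ be $P_\theta$-Anosov. If $\Omega_I(\rho)$ is empty for every $\theta$-balanced ideal $I$, then $(G,\theta)$ is exceptional.
\end{prop}

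\begin{proof}
By Proposition~\ref{prop:dim}, every $\theta$-balanced ideal is extremal. Let $\alpha\in\theta$. Lemma~\ref{lem:tworoots}, applied to an $\{\alpha,\iota\alpha\}$-balanced ideal, shows that $\iota\alpha=\alpha$. So $\alpha$ is filling for the projection of $\rho$ to the corresponding simple factor of the adjoint group.

Suppose first that $\theta$ contains roots $\alpha,\alpha'$ of different factors. Take an $\alpha$-balanced ideal $I$ and an $\alpha'$-balanced ideal $I'$. Then $I\moins I'$ contains a quarter of the elements of $W$, so $W_\theta$ has index four by Lemma~\ref{lem:flip}. A proper parabolic subgroup of an irreducible Weyl group has index two only in rank one. Hence $G_\theta$ is a product of two rank one factors. Both projections of $\rho$ are convex cocompact \cite[Theorem~1.8]{GW} with full limit set, so their images are uniform lattices. Both lattices are isomorphic to the quotient of $\G$ by its largest finite normal subgroup. If $\dim\Lambda=1$, both factors are locally $\SL(2,\RR)$. Otherwise they are locally isomorphic by Mostow rigidity \cite{Mos}. This is the second row of Table~\ref{table}.

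Suppose now that $G_\theta$ is simple. Rank one is the first row, so assume that the rank is at least two. We go through Lemma~\ref{lem:candidates} for a root $\alpha\in\theta$.
\begin{itemize}
\item In type $D_n$, $n\geq3$, the groups are $\SO(n,n)$, $\SO(2n,\CC)$ and $\SL(4,\HH)$. Proposition~\ref{prop:top}(2) excludes the last one.
\item In type $B_n$ with $\alpha=\alpha_1$, the list \eqref{eq:groups} and Proposition~\ref{prop:top} leave $\SO(n,q)$, $\SU(n,q)$, $\Sp(n,q)$ and $\SO^*(4n)$.
\item In type $B_2$, the root $\alpha_2$ of $\Sp(4,\RR)$, $\Sp(4,\CC)$, $\SO(5,\CC)$ and $\SO^*(8)$ is the root $\alpha_1$ of $\SO(2,3)$, $\SO(5,\CC)$, $\Sp(4,\CC)$ and $\SO(2,6)$ respectively. For the root $\alpha_2$ of the other groups, Proposition~\ref{prop:top}(2) leaves $\SO(2,2n)$, $\SU(2,2n)$ and $E_{6(-14)}$.
\item In type $G_2$, Propositions~\ref{prop:top}(4) and~\ref{prop:vol} leave the long root of $G_{2(2)}$.
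\item Case (4) of Lemma~\ref{lem:candidates} is excluded by Propositions~\ref{prop:top}(1) and~\ref{prop:vol}.
\end{itemize}
So $(G,\{\alpha\})$ is exceptional for each $\alpha\in\theta$.

It remains to see that $\theta$ has only one element. A simple group has two different exceptional roots only if it is locally $\SO(2,2n)$ or $\SU(2,2n)$, or has type $D_4$. Proposition~\ref{prop:max} handles the first two cases. In type $D_4$ the exceptional roots are the three end nodes, and each of them has two balanced ideals $I(\alpha,\beta)$. Two roots in $\theta$ would give four $\theta$-balanced ideals, contrary to Lemma~\ref{lem:flip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Choose a $\theta$-balanced ideal $I$ with $d(I)$ maximal. Suppose that $\Omega_I(\rho)$ is not dense. By Proposition~\ref{prop:dim}, every $\theta$-balanced ideal $I'$ then satisfies $\dim\Lambda\leq d(I')\leq d(I)=\dim\Lambda$. So all the domains $\Omega_{I'}(\rho)$ are empty, and $(G,\theta)$ is exceptional by Proposition~\ref{prop:all}.
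\end{proof}

\subsection{Exceptional pairs}
Let $(G,\theta)$ be exceptional, and take $H$ to be connected. The embeddings in Table~\ref{table} are the standard ones. In the classical rows they are given by a subspace, or by extension or restriction of scalars. The group $F_{4(-20)}$ is a symmetric subgroup of $E_{6(-14)}$, and $\SU(1,2)$ is the stabilizer in $G_{2(2)}$ of a vector whose orthogonal complement has signature $(2,4)$.

Choose an Iwasawa decomposition $H=K_HA_HN_H$ such that the positive generator of the Lie algebra of $A_H$ lies in the closed Weyl chamber of $G$. The simple roots that do not vanish on this generator are exactly those of $\theta$. This is clear in the first two rows. In the rows with isotropic lines the generator is $(1,0,\dots,0)$, and in the rows with isotropic planes it is $(1,1)$. For $G_{2(2)}$ it has eigenvalues $1,1,0,0,0,-1,-1$ on $\RR^7$, so the short simple root vanishes on it. On $\mathfrak e_{6(-14)}=\mathfrak f_{4(-20)}\oplus\RR^{26}$ its positive eigenspaces have total dimension $15+9=24=\dim G/P_{\alpha_2}$.

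It follows that $A_HN_H$ is contained in the normal subgroup $A_\theta N_\theta$ of $P_\theta$. Here $N_\theta$ is the unipotent radical and $A_\theta$ is the split center of the Levi subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By \cite[Proposition~4.7]{GW}, the inclusion of a uniform lattice $\G<H$ is $P_\theta$-Anosov. The image of its Anosov map is the $H$-orbit $S^d$ of the base point. For every row of the table, Proposition~\ref{prop:list} and \eqref{eq:groups} display a $\theta$-balanced ideal $I$ with $d(I)=d$. By Proposition~\ref{prop:dim}, $X=H\cdot X_I$, and there is an $H$-equivariant map $X\to S^d$.

We claim that every point $x\in G/AN$ has noncompact stabilizer in $H$. We may assume that $x$ lies over $X_I$. Then $x=p\dot vAN$, where $p\in P_\theta$ and $\dot v\in K$ represents some $v\in I$. The orbit of $x$ under $A_\theta N_\theta$ is $pN_\theta\dot vAN/AN$. Its dimension is the sum of $\dim\mathfrak g_\delta$ over the roots $\delta$ of $N_\theta$ with $v^{-1}\delta<0$. This number depends only on $W_\theta v$. If $v'\in I$ is the longest element of this coset, the number equals
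\[|v'|-\dim P_\theta/B\ \leq\ \dim G/P_\theta-d\ \leq\ d,\]
where the last inequality is read from Table~\ref{table}. But $\dim A_HN_H=d+1$. So the stabilizer of $x$ in $A_HN_H$ has positive dimension. It is noncompact, because $A_HN_H$ has no nontrivial compact subgroup. This proves the claim.

By Moore's theorem \cite{Mo}, a lattice in a connected noncompact simple Lie group $H$ with finite center acts ergodically on $H/S$, for every closed noncompact subgroup $S$. So in each $H$-orbit in $G/AN$, almost every point has a dense $\G$-orbit. The $H$-orbits have positive dimension, since they map onto $S^d$. Therefore every nonempty open subset of $G/AN$ contains a point that is not isolated in its $\G$-orbit. This rules out proper discontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The group $H$ contains a uniform lattice. By statement (3) and Theorem~\ref{thm:KLP}, its domain $\Omega_I$ is empty for every $\theta$-balanced ideal $I$. Proposition~\ref{prop:dim} then shows that $d(I)=d$ for all these ideals. Applying the same proposition to an arbitrary $P_\theta$-Anosov representation gives the statement.
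\end{proof}

\begin{remark}\label{rem:last}
One may ask whether statement (3) extends to every representation with $\dim\partial_\infty\G=d$ that is not Anosov for a set larger than $\theta$. For semisimple $G$ it does not. Let $\G$ be a closed surface group, let $\rho_1:\G\to\PSL(2,\RR)$ be Fuchsian, and let $\rho_2:\G\to\PSL(2,\CC)$ lie on the boundary of a Bers slice \cite{Be}. Then $(\rho_1,\rho_2)$ is Anosov only with respect to the first factor. However, $\rho_2$ acts properly discontinuously and cocompactly on an open disc $U\subset\PP^1(\CC)$, so $\PP^1(\RR)\times U$ is a cocompact domain of discontinuity. For simple $G$ of higher rank we do not know the answer in general. Related questions on the dynamics in flag manifolds are studied in \cite{DDT}, also by means of homogeneous dynamics in rank one.
\end{remark}

\end{document}
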